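\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{{\mathbb F}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\PSL}{{\mathrm{PSL}}}
\newcommand{\PGL}{{\mathrm{PGL}}}
\newcommand{\GU}{{\mathrm{GU}}}
\newcommand{\SU}{{\mathrm{SU}}}
\newcommand{\Sp}{{\mathrm{Sp}}}
\newcommand{\SO}{{\mathrm{SO}}}
\newcommand{\Sym}{{\mathrm{Sym}}}
\newcommand{\Aut}{{\mathrm{Aut}}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
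\newtheorem{Corollary}[Theorem]{Corollary}

\title{Recognising classical groups in matrix multiplication time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a special linear, special unitary, symplectic or orthogonal group of
dimension $d$ over $\F_q$, given by arbitrary generators in its natural
representation. We give a Las Vegas algorithm that recognises $G$
constructively and writes any prescribed element as a straight-line program. It
uses an expected $O(1)$ random elements of $G$ and
$O(d^\omega)+(\log q)^{O(1)}$ field operations, where $\omega>2$ is an exponent
for matrix multiplication. It needs neither discrete logarithms nor integer
factorisation. The bound holds for all classical types and all fields, and its
dependence on $d$ is better than the one conjectured by Horn, Niemeyer, Praeger
and Rademacher for their algorithm for special linear groups.
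\end{abstract}

\section{Introduction}

We combine fast linear algebra with the geometry of root subgroups to recognise
a finite classical group constructively. For a fixed field, the price is a
bounded number of random elements and the time of a bounded number of matrix
multiplications. Constructive recognition is the problem that motivated the
subspace estimates of Glasby, Ihringer and Mattheus~\cite{GIM}; we review its
history in Section~\ref{ss:history}.

Let $G$ be one of the groups in Table~\ref{T:groups}, of characteristic $p$,
acting on the row space $V=\F^d$. We are given a generating set $X$ for $G$ and
the invariant form, if there is one. The task is to express elements of $G$ as
straight-line programs in $X$, or \emph{programs} for short. As is customary,
the algorithm may ask for independent uniform random elements of $G$, each
supplied with a program in $X$. These requests are counted separately, and the
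random elements are treated as inputs when we measure the length of a program.
All other work is counted in \emph{operations} on elements of $\F$ or on integers
of $O(\log dq)$ bits. Fix $\omega\in(2,3]$ such that $d\times d$ matrices can be
multiplied in $O(d^\omega)$ operations. Let $\sM(d)=O(d\log d\log\log d)$ be the
cost of multiplying polynomials of degree~$d$.

A \emph{standard basis} is any basis $\be_1,\dots,\be_d$ in the linear case.
Otherwise it consists of mutually orthogonal hyperbolic pairs $(\be_i,\bff_i)$,
together with a basis of the remaining anisotropic subspace. The \emph{shift}
$\sigma$ sends $\be_i$ to $\be_{i+1}$ and $\bff_i$ to $\bff_{i+1}$ cyclically,
and fixes the remaining basis vectors. We call $y\in G$ \emph{standard} if
$\rank(y-\sigma^k)$ is at most a fixed constant for some $k$ with $|k|\le2$. The
standard generators used in~\cite{DLLO,HNPR,LO} have this shape, up to the signs
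of basis vectors.

Horn, Niemeyer, Praeger and Rademacher~\cite[Conjecture~1.2]{HNPR} conjectured
that their algorithm finds standard generators of $\SL_d(q)$ using
$O(\log d/\log\log d)$ random elements and
$O(d^3\log d+d^2\log d\log\log d\log q)$ operations. To this is added the cost of
recognising $\SL_4(q)$, for which they use a discrete logarithm oracle. The
following theorem gives a better bound, for every classical type and without
that oracle.

\begin{Theorem}\label{T:main}
There is an absolute constant $C$ with the following property. Let $G$ be as in
Table~\ref{T:groups}, and put
\[
  \sT=d^\omega+d\,\sM(d)\log q+(\log q)^C .
\]
There is a Las Vegas algorithm which uses an expected $O(1)$ random elements of
$G$ and an expected $O(\sT)$ operations, and returns a standard basis of $V$.
Thereafter, given any $y\in G$, it writes a program for $y$ using an expected
$O(\sT)$ operations and no further random elements of $G$. The program has length
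$O(d^2\log q+(\log q)^C)$, and length $O(d\log q+(\log q)^C)$ if $y$ is standard.
\end{Theorem}

\begin{table}[!ht]
\caption{The groups in Theorem~\ref{T:main}, with the parameters $n$ and $e(j)$
of Section~\ref{S:eig}}\label{T:groups}
\vskip3mm
\centering
\begin{tabular}{llllll}
\toprule
$G$ & $\F$ & form on $V=\F^d$ & $d$ & $n$ & $e(j)$\\
\midrule
$\SL_d(q)$ & $\F_q$ & none & $\ge2$ & $d$ & $j$\\
$\SU_d(q)$ & $\F_{q^2}$ & hermitian & $\ge3$ & $d$ & $j$\\
$\Sp_d(q)$ & $\F_q$ & symplectic & $\ge4$, even & $d/2$ & $2j$\\
$\Omega^\eps_d(q)$ & $\F_q$ & quadratic, of any type $\eps$ & $\ge5$
  & $\lfloor d/2\rfloor$ & $2j$\\
\bottomrule
\end{tabular}
\end{table}

Since $\omega>2$, we have $\sT=O(d^\omega+(\log q)^{C'})$ with $C'$ depending on
$\omega$. For fixed $q$ this is the best known bound for merely checking that
$\det y=1$. Our algorithm differs from that of~\cite{HNPR}, so we prove nothing
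about the running time of theirs. We have not optimised the constants. The
analysis depends on the classification of the finite simple groups,
through~\cite{GNP26} and~\cite{KLub}.

The source of random elements can be removed as well. The case $k=2$ of the next
result covers the word problem for two matrices posed
in~\cite[Section~1.2]{GIM}.

\begin{Corollary}\label{C:free}
Fix $k$. There is a Las Vegas algorithm, using no oracle of any kind, which
takes $k$ generators of $G$ and an element $y\in G$, and writes $y$ as a program
of length $O(d^2\log q+(\log q)^C)$ in these generators. Its expected cost is
$O(d^{\omega+2}\log q+(\log q)^C)$ operations.
\end{Corollary}

Neub\"user asked for a test of whether given matrices generate a group
containing $\SL_d(q)$. Neumann and Praeger~\cite{NeuP} gave the first such test,
and Niemeyer and Praeger~\cite{NP98} treated all classical types using
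$O(\log\log d)$ random elements. A bounded number suffices.

\begin{Corollary}\label{C:name}
Let $X$ be a subset of $\GL(V)$ preserving the form, if there is one, and let
$0<\delta<\frac12$. There is a one-sided Monte Carlo algorithm which decides
whether $\langle X\rangle\ge G$, with error probability at most $\delta$. It uses
$O(\log\delta^{-1})$ random elements of $\langle X\rangle$ and
$O(\sT\log\delta^{-1})$ operations.
\end{Corollary}

\subsection{Root subgroups}\label{ss:root}

A probability is $\gg1$ if it is bounded below by a positive absolute constant.
An element is \emph{known} once we have a program for it. We write $(u,v)$ for
the sesquilinear form on $V$, and $\psi$ for the quadratic form in the
orthogonal case.

For even $q$ we replace $\Sp_d(q)$ by the isomorphic group $\Omega_{d+1}(q)$. To
do so, choose a quadratic form $\psi_0$ polarising to the symplectic form, and
give $V\oplus\F$ the form $\psi_0(v)+\lambda^2$. An element $g$ lifts to
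\[
  (v,\lambda)\mapsto\bigl(vg,\ \lambda+\sqrt{\psi_0(vg)+\psi_0(v)}\,\bigr),
\]
at a cost of $O(d^\omega+d\log q)$ operations. From now on symplectic groups
therefore have odd characteristic. The radical $V^\perp$ is zero unless $G$ is
orthogonal with $d$ odd and $q$ even, when it is a non-singular $1$-space.

A \emph{summand} is a subspace $W$ with a chosen complement $W'$, which must be
orthogonal to $W$ if there is a form. We write $G_W\le G$ for the classical
group of the same kind on $W$, acting trivially on $W'$.

A \emph{root subgroup} of $G$ means a long root subgroup. It consists of the
transvections in $G$ with a given centre and axis or, in the orthogonal case, of
the Siegel transformations belonging to a totally singular $2$-space. Thus
$R=\{x(\mu):\mu\in\F_q\}\cong(\F_q,+)$. We say that $R$ is \emph{known} if the
elements $x(2^i\theta)$ are known for $2^i<p$ and for $\theta$ in the given
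$\F_p$-basis of $\F_q$. Any element of $R$ can then be reached in $O(\log q)$
further steps.

Root subgroups $R,R^-$ are \emph{opposite} if
$K=\langle R,R^-\rangle\cong\SL_2(q)$. Every element of $K$ is then a product of
four elements of $R\cup R^-$, and $V=V_-\oplus V_0\oplus V_+$ where
$V_-=[V,R^-]$, $V_0=C_V(K)$ and $V_+=[V,R]$. The spaces $V_\pm$ have dimension
$2$ in the orthogonal case and $1$ otherwise. The group $P=N_G(R)$ is block
upper triangular, and its unipotent radical $Q$ consists of the elements of $G$
of the form
\begin{equation}\label{E:Q}
  u=\begin{pmatrix}I&a&c\\0&I&b\\0&0&I\end{pmatrix}.
\end{equation}
Let $Q^-$ be the corresponding lower triangular group; it is $K$-conjugate to
$Q$. We use two standard facts, see~\cite{KS,Taylor}. First, $Q$ acts regularly
on the root subgroups opposite to $R$. Second, $\pi(u)=(a,b)$ defines a
homomorphism, with kernel $R$, from $Q$ onto an $\F_q$-space $A$. In the four
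lines of Table~\ref{T:groups} we may identify $A$ with $V_0\oplus V_0^*$, $V_0$,
$V_0$ and $V_0\oplus V_0$, respectively.

The next three results describe the main stages of the algorithm. In each, the
programs constructed have length $O(d\log q+(\log q)^C)$ unless we say
otherwise. The constant $d_0$ is absolute and sufficiently large.

\begin{Proposition}\label{P:down}
With probability $\gg1$, two random elements of $G$ and $O(\sT)$ operations yield
a summand $W$ and two known generators of $G_W$. Here $W=V$ if $d\le d_0$, and
otherwise $\dim W=2e(5)\in\{10,20\}$.
\end{Proposition}

\begin{Proposition}\label{P:root}
Suppose that $d$ is bounded and that two generators of $G$ are known. With
probability $\gg1$, a known root subgroup can be found in $(\log q)^{O(1)}$
operations.
\end{Proposition}

\begin{Proposition}\label{P:up}
Suppose that $G_W$ is as in Proposition~\ref{P:down} and that a root subgroup
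$R\le G_W$ is known. With probability $\gg1$, boundedly many random elements of
$G$ and $O(\sT)$ operations yield a known root subgroup $R^-$ opposite to $R$,
and known elements of $Q$ whose images form a basis of $A$. After this, any
$k=O(d)$ elements of $Q\cup Q^-$ can be made known in $O(\sT)$ operations, by
adding $O(kd\log q)$ steps to the program.
\end{Proposition}

\subsection{Earlier algorithms and outline of the paper}\label{ss:history}

The constructive algorithms of Celler and Leedham-Green~\cite{CLG} and of Kantor
and Seress~\cite{KS} have a factor $q$ in their running times.
Brooksbank~\cite{Brooksbank} replaced this factor by calls to a discrete
logarithm oracle. Our use of the group $Q$ comes from these papers.
Leedham-Green and O'Brien~\cite{LO}, and Dietrich, Leedham-Green, L\"ubeck and
O'Brien~\cite{DLLO}, recursively split the space into two parts of comparable
dimension. They also use the oracle, and their stated bounds are quartic in $d$
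up to logarithmic factors. Later estimates such as~\cite{DPS} shorten some of
their searches to $O(\log d)$ random elements.

Seress and Neunh\"offer proposed descending to logarithmic dimension in a single
step, using \emph{stingray elements}. This idea led
to~\cite{NP14,PSY,GNP22,GIM} and to the algorithm in~\cite{HNPR}. Glasby,
Niemeyer and Praeger~\cite[Theorem~1.1]{GNP26} recently proved that the step can
be carried out with $O(\log d)$ random elements. We use the same idea, and their
generation theorem, for Proposition~\ref{P:down}. We do not climb back through a
chain of classical subgroups. Instead we regard $Q/R$ as a module for one
element of $P$. This module has boundedly many generators, so a single Krylov
computation returns us to dimension $d$.

In Section~\ref{S:eig} we study the eigenvalues of a random element, and show
that it powers to a stingray element of polylogarithmic rank with probability
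$\gg1$. For permutations, compare~\cite{GPU}. Proposition~\ref{P:down} is proved
in Section~\ref{S:down}, and Proposition~\ref{P:root} in Section~\ref{S:root}.
The treatment of $\SL_2(q)$ there adapts the black box constructions of Kantor
and Kassabov~\cite{KK} and of Borovik and Yal\c{c}\i nkaya~\cite{BY}.
Proposition~\ref{P:up} is proved in Section~\ref{S:up}. In
Section~\ref{S:proof} we write arbitrary elements in terms of $Q$ and $Q^-$,
show that a random element is close to a shift, and deduce Theorem~\ref{T:main}
and its corollaries. Section~\ref{S:future} lists some open problems.

\section{Eigenvalues of random elements}\label{S:eig}

Let $\tilde G$ be $\GL_d(q)$, $\GU_d(q)$, $\Sp_d(q)$ or $\SO^\eps_d(q)$, where
$\SO$ means $\Omega$ if $q$ is even. The maximal tori $T_w$ of $\tilde G$ are
indexed by permutations $w\in\Sym(n)$, with $n$ as in Table~\ref{T:groups}. In
the symplectic and orthogonal cases each cycle of $w$ carries a sign, and for
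even-dimensional orthogonal groups the product of the signs is $\eps$.

The torus $T_w$ has one cyclic factor for each cycle. For a cycle of length $k$,
this factor has order $q^k-1$ in the linear case, $q^k-(-1)^k$ in the unitary
case, and $q^k\mp1$ for sign $\pm$ otherwise. An element $\zeta$ of the factor
contributes the \emph{block} of eigenvalues
\[
  \zeta^{q^i},\qquad\zeta^{(-q)^i},\qquad\text{or}\qquad\zeta^{\pm q^i}
  \qquad(0\le i<k),
\]
respectively. Odd-dimensional orthogonal groups have one further eigenvalue $1$.

We use the following principle, due to Lehrer~\cite{Lehrer}; see
also~\cite[Theorem~1.3]{NP10}.
\begin{itemize}
\item[(L)] Choose $w$ and its signs uniformly, and then choose an element of
$T_w\cap G$ uniformly. Up to conjugacy in $\tilde G$, the result is distributed
as the semisimple part of a uniform element of $G$.
\end{itemize}
The references give this with $\tilde G$ in place of $G$. It passes to $G$ by
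conditioning, because $G$ contains every unipotent element of $\tilde G$ and
$|T_w:T_w\cap G|=|\tilde G:G|\le q+1$ for every $w$.

Recall also that the expected number of $k$-cycles of $w$ is at most $1/k$. The
expected number of ordered pairs of distinct cycles of lengths $i$ and $k$ is at
most $1/(ik)$.

\begin{Lemma}\label{L:bad}
Let $x\in G$ and $v\in V$ be uniform and independent. Call an eigenvalue of $x$
\emph{bad} if it is a repeated root of the characteristic polynomial, or if it
is not a root of the minimal polynomial of $v$ under $x$. The expected number of
bad eigenvalues, counted with multiplicity, is $O(1)$.
\end{Lemma}

\begin{proof}
Fix $w$ and two positions in the list of eigenvalues. Let $k$ be the greatest
length of a cycle to which one of them belongs, and let $\zeta$ be the
corresponding component. If the positions lie in different blocks, then equality
of the two eigenvalues determines $\zeta$ in terms of the other components. If
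they lie in the same block, then equality means that $\zeta^2=1$, or that
$\zeta^{q^i\pm1}=1$ for a specified sign and a specified $i$ with $0<i<k$. Now
\[
  \gcd(q^i\pm1,\,q^k\pm1)\le q^{\gcd(i,k)}+1\le q^{k/2}+1 .
\]
So equality has probability $O(q^{-k/2})$ in $T_w$. In $T_w\cap G$ its
probability is at most $\min\{1,O(q^{1-k/2})\}=O(2^{-k/2})$. The expected number
of pairs of positions with a given value of $k$ is $O(k)$. Hence the expected
number of repeated eigenvalues is $O(\sum_kk2^{-k/2})=O(1)$.

All eigenvalues in a block have the same multiplicity within that block. So if
the block of a $k$-cycle contains a simple eigenvalue of $x$, then its members
are distinct, and each generates a field of order at least $q^k$ over $\F$. The
component of $v$ belonging to such a simple eigenvalue therefore vanishes with
probability at most $q^{-k}$. These eigenvalues, and the extra eigenvalue $1$,
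contribute at most $1+\sum_k\frac1k\cdot2k\,q^{-k}=O(1)$ to the expectation.
\end{proof}

An element $t$ is an \emph{$e$-ppd stingray element} if $V=[V,t]\oplus C_V(t)$
with $\dim[V,t]=e$, and the order of $t$ is divisible by a primitive prime
divisor of $|\F|^e-1$. Such an element acts irreducibly on $[V,t]$.

Let $j\ge5$ be prime. Suppose that the characteristic polynomial of $x\in G$ has
exactly one irreducible factor $\phi$ of degree divisible by $j$, counted with
multiplicity, and that $\deg\phi=e(j)$. Put
\begin{equation}\label{E:M}
  M=j\,(q^2-1)\,p^{\lceil\log_2d\rceil}\prod_k(|\F|^k-1),
\end{equation}
where $k$ runs over the degrees of the other irreducible factors. We call $x$
\emph{$j$-good} if, in addition, $x^M\ne1$. By~\eqref{E:M}, there is a program
of length $O(d\log q)$ for $x^M$ in terms of $x$.

\begin{Lemma}\label{L:good}
Let $j\ge5$ be prime.
\begin{itemize}
\item[\textup{(a)}] If $x$ is $j$-good, then $x^M$ is an $e(j)$-ppd stingray
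element of order prime to $2(q^2-1)$.
\item[\textup{(b)}] Suppose that exactly one cycle of $w$ has length divisible by
$j$, that its length is $j$, and that its sign, if it has one, is negative. Then
at least a proportion $1-2^{4-j}$ of $T_w\cap G$ is $j$-good.
\item[\textup{(c)}] Let $d$ be large and put $L=(\log n)^2$. More than a fifth of
the elements of $G$ are $j$-good for some prime $j\in[L,L^2]$.
\end{itemize}
\end{Lemma}

\begin{proof}
Put $\eta=1$ in the linear case and $\eta=-1$ otherwise, and let
\[
  m=\frac{q^j-\eta}{(q-\eta)\gcd(j,q-\eta)}\ge\frac{q^j-1}{(q+1)^2}\ge2^{j-4}.
\]
A prime dividing both $q-\eta$ and $(q^j-\eta)/(q-\eta)$ must equal $j$, and it
divides the second number exactly once. Hence $\eta q$ has order $j$ modulo
every prime divisor of $m$. These primes are therefore primitive prime divisors
of $|\F|^{e(j)}-1$, and none of them divides $M$.

(a) If there is a form, then $\phi$ is self-dual, by its uniqueness. So in every
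case its roots satisfy $\zeta^{q^j-\eta}=1$, and $\zeta^M$ has order dividing
$m$. The exponent $M$ kills the other eigenvalues and the unipotent part of $x$.
This proves (a).

(b) The index $|\tilde G:G|$ is prime to $m$. So the $m$-part of the component
on the $j$-cycle is uniform in a cyclic group of order $m$. If it is
non-trivial, then this block gives an irreducible factor of degree $e(j)$, and
$x^M\ne1$. An eigenvalue from another cycle, of length $k$, has degree dividing
$2k$, and this is prime to $j$.

(c) Let $Z$ count the cycles of $w$ whose length is a prime in $[L,L^2]$. By
Mertens' theorem, $s=\mathbb EZ$ tends to $\log2$. Also
$\mathbb E\,Z(Z-1)\le s^2$, so
\[
  \Pr(Z\ge1)\ge s-s^2/2>0.45
\]
for large $d$. The probability that $w$ has a cycle of some length $j\ge L$, and
a second cycle of length divisible by $j$, is at most
\[
  \sum_{j\ge L}\ \sum_{k\le n}\frac1{j\cdot jk}=O\Bigl(\frac{\log n}{L}\Bigr)=o(1).
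\]
When there are signs, the shortest cycle counted by $Z$ is negative with
probability $\frac12$. Being $j$-good depends only on the semisimple part, so
(L) and (b) give a proportion of at least $0.225-o(1)$.
\end{proof}

\section{The descent}\label{S:down}

We first list the algorithms that we quote. Each of the following takes
$O(d^\omega)$ operations for matrices of size $O(d)$:
\begin{itemize}
\item inverses, kernels, solutions of linear systems, selection of a basis from
a spanning set, and triangular factorisation~\cite[Chapter~16]{BCS};
\item the characteristic polynomial~\cite{NeigerPernet};
\item for a matrix $x$ and boundedly many vectors $v_k$, the iterates $v_kx^i$
with $i=O(d)$, and a basis, consisting of such iterates, of the submodule that
the $v_k$ generate~\cite[Theorem~4.1 and Corollary~4.2]{NPV};
\item an orthogonal decomposition of a symmetric, alternating or hermitian space
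into subspaces of dimension at most $2$~\cite[Theorem~1]{Wilson}.
\end{itemize}
A polynomial of degree $d$ can be factorised in an expected
$O(d\,\sM(d)\log dq)=O(\sT)$ operations~\cite[Theorem~14.14]{GG}.

Babai's algorithm~\cite{Babai} produces nearly uniform independent elements of a
finite group $H$, with programs in given generators. Its cost is polynomial in
the number of generators and in a given bound on $\log|H|$, and the deviation
from uniformity can be made negligible. We use it only for groups of dimension
$(\log d)^{O(1)}$, and we treat its output as uniform. The resulting costs and
program lengths are $(\log d\log q)^{O(1)}=O(d+(\log q)^C)$.

The next result is the case of two equal classes
in~\cite[Theorem~1.3]{GNP26}. For most $q$, a version with an unspecified
constant appears in~\cite{PSY}.

\begin{Theorem}[Glasby, Niemeyer and Praeger]\label{T:GNP}
Let $W$ be a linear, unitary, orthogonal or symplectic space of dimension
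$2e>8$, with $q$ odd in the symplectic case. Let $\mathcal C$ be a conjugacy
class of $e$-ppd stingray elements in the isometry group of $W$. Among the pairs
$(t,t')\in\mathcal C^2$ with $[W,t]\cap[W,t']=0$, a proportion greater than
$0.248$ generate a group containing $\SL(W)$, $\SU(W)$, $\Omega(W)$ or $\Sp(W)$,
respectively.
\end{Theorem}

Let $N(k,m)$ count the $k$-dimensional summands of a given isometry type in an
$m$-dimensional space, where $0<k<m$, and $k$ is even in the symplectic and
orthogonal cases. The order formulas for the isometry groups give
\begin{equation}\label{E:N}
  N(k,m)\asymp|\F|^{\iota k(m-k)}
\end{equation}
with absolute implied constants, where $\iota=2$ in the linear case and
$\iota=1$ otherwise.

\begin{Lemma}\label{L:pair}
Let $t\in G$ be an $e$-ppd stingray element of order prime to $2(q^2-1)$, where
$8<2e<d$, and let $t'$ be a uniform conjugate of $t$. With probability $\gg1$ we
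have $\langle t,t'\rangle=G_W$ for a summand $W$ of dimension $2e$.
\end{Lemma}

\begin{proof}
The centraliser of $t$ contains the isometry group of $C_V(t)$. So $t^G$ is a
conjugacy class of the full isometry group of $V$. Each summand of the same type
as $[V,t]$ supports the same number $\nu$ of its elements, and
$|t^G|=\nu N(e,d)$.

Fix a summand $W$ of dimension $2e$, of plus type in the orthogonal case. The
elements of $t^G$ supported in $W$ form one class of the isometry group of $W$,
of size $\nu N(e,2e)$. They lie in $G_W$ because of their order.
By~\cite[Theorem~1.1]{GIM}, at least a proportion
$1-\frac3{2|\F|}\ge\frac14$ of the pairs of non-degenerate $e$-subspaces of $W$
of the relevant type are complementary. In the linear case the proportion of
complementary pairs exceeds $\prod_{i\ge1}(1-q^{-i})>\frac14$.

A pair generating $G_W$ determines $W=[V,G_W]$ and $W'=C_V(G_W)$. By
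Theorem~\ref{T:GNP}, the required probability is therefore at least
\[
  \frac{0.248}{4}\cdot\frac{N(2e,d)\,N(e,2e)^2}{N(e,d)^2}.
\]
This is $\gg1$ by~\eqref{E:N}, because $2e(d-2e)+2e^2=2e(d-e)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:down}]
If $d\le d_0$, then two random elements generate $G$ with probability $\gg1$,
by~\cite{KLub}.

Suppose that $d>d_0$. Draw $x\in G$ and factorise its characteristic polynomial
$\chi\in\F[z]$. For each prime $j\in[L,L^2]$, test whether $x$ is $j$-good, by
inspecting the degrees of the factors and computing $z^M$ modulo $\phi$. This
takes $O(\sT)$ operations in all. By Lemma~\ref{L:good}(c), some $j$ passes with
probability greater than $\frac15$.

Put $t=x^M$ and $U=[V,t]=\ker\phi(x)$. For a random $v\in V$, the iterates of $v$
give the uniform vector $v\cdot(\chi/\phi)(x)$ of $U$. If it is non-zero, then
its own iterates span $U$. The same computation with the transpose of $x$ gives
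the $x$-invariant complement of $U$, which is $C_V(t)$. We now obtain the matrix
of $t$ by powering $x|_U$, which has size $O((\log d)^4)$.

Draw a second element $x'\in G$. By Lemma~\ref{L:pair}, with probability $\gg1$
the group $H=\langle t,t^{x'}\rangle$ is the classical group on a summand of
dimension $2e(j)$. Compute this summand and restrict both generators to it.

The group $H$ has parameter $n=2j$, and $5$ does not divide $2j-5$. Apply (L) and
Lemma~\ref{L:good}(b) to the cycle type $(5,2j-5)$. This shows that at least a
proportion $1/(40j)$ of $H$ is $5$-good. Using Babai's algorithm in $H$, find
such an element, power it, and take a random conjugate of the power. A second
application of Lemma~\ref{L:pair} gives $G_W$.
\end{proof}

\section{A root subgroup without discrete logarithms}\label{S:root}

In this section we prove Proposition~\ref{P:root}, so $d$ is bounded. If $q$ is
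also bounded, then we can enumerate $G$. We therefore assume that $q$ is large,
and $o(1)$ refers to $q\to\infty$. All random elements come from Babai's
algorithm. The conditions that we impose on them need not be tested, since the
final output can be checked by evaluating its programs.

Call an invertible $2\times2$ matrix \emph{generic} if the ratio of its
eigenvalues has order greater than $\sqrt q+1$. A cyclic group of order at most
$q+1$ has only $q^{1/2+o(1)}$ elements of order at most $\sqrt q+1$. We use three
facts.
\begin{itemize}
\item[(D)] Two generic elements of $\GL_2(q)$ or $\GU_2(q)$ with no common
eigenvector over $\overline{\F}_q$ generate a group whose derived subgroup is
$\SL_2(q)$ or $\SU_2(q)$, respectively. Indeed, their orders rule out the
subfield and exceptional groups in Dickson's list of subgroups of $\PGL_2(q)$,
and the condition on eigenvectors rules out Borel subgroups and normalisers of
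tori.
\item[(B)] (Bray~\cite{Bray}.) Let $\tau$ be an automorphism of order $2$ of a
finite group $J$. Let $y\in J$ be uniform and put $c=(y^\tau)^{-1}y$. If
$c^{2k+1}=1$, then $yc^k\in C_J(\tau)$. Conditional on this event, $yc^k$ is
uniform in $C_J(\tau)$, because multiplying $y$ on the left by an element of
$C_J(\tau)$ does not change $c$. We take $2k+1$ to be the odd part of $|J|$.
\item[(O)] For odd $q$, at least $(q-3)/4$ elements of $\F_q\setminus\{\pm2\}$
are traces of elements of odd order in $\SL_2(q)$. This holds because one of
$(q\pm1)/2$ is odd.
\end{itemize}

The next lemma is a matrix version of the constructions in~\cite{KK} for even
$q$ and in~\cite{BY} for odd $q$. We give a proof, which is short when
coordinates are available.

\begin{Lemma}\label{L:SL2}
Suppose that $(\log q)^{O(1)}$ known elements generate $K=\SL_2(q)$. With
probability $\gg1$, a known root subgroup of $K$ can be found in
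$(\log q)^{O(1)}$ operations.
\end{Lemma}

\begin{proof}
It suffices to find known generators of a root subgroup, since linear algebra
over $\F_p$ then gives the elements $x(2^i\theta)$.

Let $a,b\in K$ be known generic elements, and put $\tau=ab-ba$. Then
$\det\tau=2-\tr(a^{-1}b^{-1}ab)$, and this vanishes exactly when $a$ and $b$ have
a common eigenvector. Suppose that $\det\tau\ne0$, so that
$\langle a,b\rangle=K$ by (D). The matrices $\tau$, $\tau a$ and $\tau b$ have
trace zero. Hence conjugation by $\tau$ is an automorphism of order $2$ which
inverts both $a$ and $b$. If $y$ is a random element with a program in $a,b$,
then the same program in $a^{-1},b^{-1}$ gives $y^\tau$. So (B) produces known
uniform elements of $C_K(\tau)$, whenever $c=\tau^{-1}\tau^y$ has odd order.

Suppose that $q$ is even. Then $\tau$ is a scalar multiple of a transvection, and
$C_K(\tau)$ is a root subgroup. The element $c$ has odd order unless $y$
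normalises this subgroup. So we choose $a,b$ at random, and take $O(\log q)$
samples from $C_K(\tau)$.

Suppose that $q$ is odd. The space $S$ of matrices of trace zero carries the
non-degenerate quadratic form $\det$. The matrix $\tau^y$ is uniform among the
elements of $S$ with determinant $\det\tau$. Write $\tau^y=\alpha\tau+\tau'$ with
$\tau'\perp\tau$. Then $\tr c=2\alpha$ and $\det\tau'=(1-\alpha^2)\det\tau$. So
each value of $\tr c$ other than $\pm2$ has probability $(1+o(1))/q$. By (O), $c$
has odd order with probability at least $\frac14-o(1)$. The group $C_K(\tau)$ is
the torus $K\cap\F_q[\tau]$, and a uniform element of it is generic with
probability $1-q^{-1/2+o(1)}$.

Say that a point of the projective plane of $S$ is \emph{reached} if it is
spanned by $a-a^{-1}$ for a known generic element $a$. Reached points are
non-singular. For distinct points $\mathsf p,\mathsf p'$, write
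$\mathsf p\times\mathsf p'=\langle\mathsf p,\mathsf p'\rangle^\perp$. If they are
reached by $a$ and $b$, then $\mathsf p\times\mathsf p'$ is spanned by $ab-ba$.
There are two cases.
\begin{itemize}
\item If $\mathsf p\times\mathsf p'$ is non-singular, then the previous paragraph
shows how to reach it.
\item If $\mathsf p\times\mathsf p'$ is singular, then $a$ and $b$ do not commute
and have a common eigenvector. This eigenvector is unique up to scalars, so it
is defined over $\F_q$, and $a^{-1}b^{-1}ab$ is a transvection. Its conjugates
by the first $[\F_q:\F_p]$ powers of $a$ generate a root subgroup, because the
eigenvalue ratio of $a$ lies in no proper subfield.
\end{itemize}

It remains to force the second case. Five random elements of $K$ reach five
almost uniform points. With probability $1-o(1)$, the first four form a
projective frame, and the first affine coordinate $\theta$ of the fifth
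generates $\F_q$ over $\F_p$. The lines $\mathsf p_1\mathsf p_2$ and
$\mathsf p_3\mathsf p_4$, if distinct, meet in
$(\mathsf p_1\times\mathsf p_2)\times(\mathsf p_3\times\mathsf p_4)$. So we can
carry out von Staudt's constructions using $\times$, as follows.

The frame lets us draw horizontal lines, vertical lines and lines of slope $1$.
Thus we can pass between $(\alpha,\beta)$ and the two points $(\alpha,\alpha)$,
$(\beta,\beta)$. The vertical line through $(\alpha,\alpha)$ meets the line of
slope $1$ through $(0,\beta)$ in $(\alpha,\alpha+\beta)$. It meets the line
through $(0,0)$ and $(1,\beta)$ in $(\alpha,\alpha\beta)$. Every element of
$\F_q$ is obtained from $0$, $1$ and $\theta$ by $O(\log q)$ explicit additions
and multiplications.

Choose a singular affine point, and write down a sequence of $O(\log q)$
applications of $\times$ which constructs it. Follow this sequence, reaching its
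points in turn, until the first singular point occurs.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:root}]
By Lemma~\ref{L:SL2}, we may assume that $d\ge3$, and it suffices to find known
generators of a group $K$ generated by two opposite root subgroups. Linear
algebra on $[V,K]$ then identifies $K$ with $\SL_2(q)$. For odd $q$,
compare~\cite{Yal}.

A random $x\in G$ is semisimple with probability $1-o(1)$, and there are
boundedly many choices of $w$. By (L) we may therefore assume, at the price of a
constant factor in the probability, that $x$ is a random conjugate of a uniform
element of $T_w\cap G$, for any $w$ that we choose.

\smallskip
\emph{The linear and unitary cases.} Put $\eta=1$ and $\eta=-1$, respectively.
Take $w$ of cycle type $(1,d-1)$, with component $\zeta$ on the long cycle. Let
$m=\sum_{i=0}^{d-2}(\eta q)^i$. Then $\nu=\zeta^m$ is uniform in the cyclic group
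of order $q-\eta$, and the remaining eigenvalue of $x$ is $\nu^{-1}$. Hence
$x^m=\nu r$, where $r$ fixes a hyperplane pointwise and has one further
eigenvalue $\nu^{-d}$. This has order greater than $\sqrt q+1$ with probability
$1-o(1)$.

Let $v$ span $[V,r]$, and let $\varphi$ be the linear form with kernel $C_V(r)$
and $\varphi(v)=1$. Define $v'$ and $\varphi'$ in the same way for a random
conjugate $r'$. With probability $1-O(1/q)$ we have
$\varphi(v')\varphi'(v)\ne0,1$. Then $U=\langle v,v'\rangle$ is a summand with
complement $\ker\varphi\cap\ker\varphi'$, and $r,r'$ have no common eigenvector
in $U$. By (D), the derived subgroup of $\langle\nu r,\nu r'\rangle$ is $K=G_U$.
Generators for a derived subgroup can be found in Monte Carlo polynomial
time~\cite[Section~2.4]{Seress}.

\smallskip
In the other two cases we first obtain known random elements of a central
product $J=K\circ\Sp_{2l}(q)$, for some $l\ge1$.

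\smallskip
\emph{The symplectic case.} Here $q$ is odd. Take $w$ of cycle type $(1,n-1)$.
Choose the signs so that the first cyclic factor has order divisible by $4$ and
the second does not. With probability at least $\frac12$, the involution
$\tau\in\langle x\rangle$ acts as $-1$ on a non-degenerate $2$-space $U$ and as
$1$ on $U^\perp$. Put $J=C_G(\tau)=G_U\times\Sp_{d-2}(q)$ and $K=G_U$.

To apply (B), let $v,v'$ be a uniform hyperbolic pair, and let $\tau'$ be the
conjugate of $\tau$ which negates its span. Write $v=v_1+v_2$ and $v'=v_1'+v_2'$
according to $V=U\perp U^\perp$, and put $\alpha=(v_1,v_1')$. Each value
$\alpha\ne0,1$ arises from $q(q^2-1)\cdot q^{d-3}(q^{d-2}-1)$ of the
$q^{d-1}(q^d-1)$ hyperbolic pairs, so it has probability $(1+o(1))/q$. For such
$\alpha$, both $\tau$ and $\tau'$ act as reflections on $\langle v_1,v_2\rangle$
and on $\langle v_1',v_2'\rangle$. Their product has trace $4\alpha-2$ on each of
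these spaces, and is trivial on the orthogonal complement of their sum. By (O),
$\tau\tau'$ has odd order with probability at least $\frac14-o(1)$. So (B)
supplies random elements of $J$.

\smallskip
\emph{The orthogonal case.} Take $w$ with a positive $1$-cycle and with one or
two negative cycles, as the type of $V$ requires. Let $m$ be the product of the
orders of the negative factors, so that $m\equiv2$ or $4\pmod{q-1}$. Then
$s=x^m$ has eigenvalues $\mu^{\pm2}$ on a hyperbolic $2$-space $U$, for some
$\mu\in\F_q$, and it is trivial on $U^\perp$. With probability $1-o(1)$, the
order of $\mu^2$ exceeds $\sqrt q+1$.

Let $s'$ be a random conjugate of $s$, with $2$-space $U'$. The count in the
proof of Lemma~\ref{L:pair} shows that, with probability $\gg1$, the space
$U+U'$ is non-degenerate of dimension $4$ and of plus type. Condition on this
space, and identify its group $\Omega_4^+(q)$ with $\SL_2(q)\circ\SL_2(q)$ acting
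on $\F_q^2\otimes\F_q^2$. Each factor is generated by two opposite root
subgroups of $G$.

We have $s=a\otimes b$ and $s'=a'\otimes b'$, where $a,b,a',b'$ are conjugates of
$\diag(\mu,\mu^{-1})$. The condition $U\cap U'=0$ excludes at most a proportion
$\frac3{2q}$ of such quadruples, by~\cite[Theorem~1.1]{GIM}. Up to an error
$o(1)$, the four conjugates are therefore uniform and independent. By (D),
$J=\langle s,s'\rangle$ projects onto both factors $\PSL_2(q)$ with probability
$1-o(1)$. If in addition $J\ne\Omega_4^+(q)$, then by Goursat's lemma an
automorphism of $\PSL_2(q)$ maps the image of $(a,a')$ to the image of $(b,b')$.
This has probability $O(q^3\log q)/q^4=o(1)$. So we may assume that
$J=K\circ\Sp_2(q)$.

\smallskip
Finally, take a random element of $J=K\circ\Sp_{2l}(q)$. With probability $\gg1$,
its first component has eigenvalues in $\F_q$ and has a generic square, and its
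second component has order dividing $q^l+1$. Its $(q^l+1)$-th power is then the
square of its first component. By (D), two such powers generate $K$ with
probability $1-o(1)$.
\end{proof}

\section{The ascent}\label{S:up}

\begin{proof}[Proof of Proposition~\ref{P:up}]
In the four lines of Table~\ref{T:groups}, the order of $Q$ is $q^{2d-3}$,
$q^{2d-3}$, $q^{d-1}$ and $q^{2d-7}$. The root subgroups correspond to incident
point--hyperplane pairs, isotropic points, points, and totally singular lines,
respectively. In each case there are $O(|Q|)$ of them. So, for uniform $x\in G$,
the group $R^x$ is opposite to $R$ with probability $\gg1$. We draw boundedly
many elements, and we require this of each of them. Any element of
$\langle R,R^x\rangle$ can then be made known in $O(\log q)$ steps.

If $q>2$, we take one such conjugate as $R^-$. If $q=2$, we enumerate $G_W$,
which has bounded order, and choose $R^-$ inside it. For $\lambda\in\F_q^*$, the
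group $K=\langle R,R^-\rangle$ contains
$h(\lambda)=\diag(\lambda^{-1}I,I,\lambda I)$. Conjugation by $h(\lambda)$ acts on
the blocks in~\eqref{E:Q} by
\begin{equation}\label{E:h}
  (a,b,c)\mapsto(\lambda a,\lambda b,\lambda^2c).
\end{equation}

\smallskip
\emph{Step 1: an element of $P$.} Draw $x$, and choose
$x'\in\langle R,R^x\rangle$, depending only on $R^x$, which conjugates $R^x$ to
$R$. Then $g=xx'$ is a known element of $P$. It is uniform in $P$, because
multiplying $x$ on the left by an element of $P$ does not change $R^x$.

We have $\rank(g-x)\le4$. By Lemma~\ref{L:bad} and Markov's inequality, there is
an absolute constant $\kappa$ such that, with probability $\gg1$, every
eigenspace of $g$ over $\overline{\F}_q$ has dimension at most $\kappa$. The same
bound holds on the section $V_0$ of $V$.

The space $A$ lies in
$\operatorname{Hom}(V_-,V_0)\oplus\operatorname{Hom}(V_0,V_+)$. After extending
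scalars from $\F_q$ to $\overline{\F}_q$, this sum has a $g$-invariant filtration
with at most four factors. Each factor is $V_0$ or its dual, twisted by a scalar
and possibly by a field automorphism. Hence the eigenspaces of $g$ on $A$ have
dimension at most $4\kappa$.

Regard $A$ as an $\F_q[z]$-module, with $z$ acting as $g$, and put $r=4\kappa+3$.
If $\phi$ is irreducible of degree $k$, then $A/A\phi$ has dimension at most
$4\kappa$ over $\F_{q^k}$. So $r$ uniform elements fail to span it with
probability at most $q^{-3k}$. There are at most $q^k$ monic $\phi$ of degree
$k$. Hence $r$ uniform elements generate the module $A$ with probability at
least $1-\sum_{k\ge1}q^{-2k}\ge\frac23$.

\smallskip
\emph{Step 2: generators for the module.} Suppose that $q>2$, and fix
$\lambda\ne0,1$ in $\F_q$. Draw $x$. Then $R^x=(R^-)^u$ for a unique $u\in Q$, and
$u$ is uniform. The element $h(\lambda)^u$ lies in $\langle R,R^x\rangle$, so it
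can be made known. The same is therefore true of
\[
  h(\lambda)^{-1}h(\lambda)^u=(u^{-1})^{h(\lambda)}\,u\in Q .
\]
By~\eqref{E:h}, its image in $A$ is $(1-\lambda)\pi(u)$, which is uniform. We
repeat this $r$ times.

Suppose that $q=2$. If $W=V$, then all of $G$ is known, so assume that $d>d_0$.
Choose $u\in Q\cap G_W$ uniformly, and conjugate it by a fresh uniform element of
$P$ from Step~1. The space $W\cap V_0$ has dimension $8$ or $16$. By Witt's lemma,
every orbit of $G_{V_0}\le P$ on $A$ meets $\pi(Q\cap G_W)$, with one exception.
If $V^\perp\ne0$, we must exclude the pairs in $V_0\oplus V_0$ whose span contains
$V^\perp$, and these form a proportion $O(2^{-d})$ of $A$. Every other element of
$A$ occurs as the image of our conjugate with probability at least
$1/(|G_W||A|)$. Since $d_0$ is large, at least half of all $r$-tuples in $A$
generate the module and avoid the excluded elements. So $r$ repetitions produce
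such a tuple with probability at least $\frac12|G_W|^{-r}\gg1$.

\smallskip
\emph{Step 3: a basis.} Conjugation by $g$ is an $\F_q$-linear map on the space of
all strictly upper block triangular matrices. This space has dimension $O(d)$,
and the matrix of the map can be read off from $g$ and $g^{-1}$. Compute a basis
of iterates for the submodule generated by the $r$ matrices $u-I$, where $u$ runs
over the elements from Step~2. Each basis vector has the form $u^{g^i}-I$. So in
$O(d^\omega)$ operations we obtain all three blocks of $O(d)$ elements
$u^{g^i}\in Q$, and their images span $A$. Successive conjugation by $g$ gives a
program of length $O(d)$ for all of them. Select $u_1,\dots,u_m$ among them whose
images form a basis of $A$, and let $(a_i,b_i,c_i)$ be the blocks of $u_i$.

\smallskip
\emph{Step 4: prescribed elements.} Conjugation by an element of $K$ carries $Q^-$
to $Q$, so we may assume that the $k$ prescribed elements lie in $Q$. For each of
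them, say $u$, write $\pi(u)=\sum_i\lambda_i\pi(u_i)$ with $\lambda_i\in\F_q$. Put
\[
  u'=\prod_{\lambda_i\ne0}u_i^{\,h(\lambda_i)},
\]
with the factors in increasing order of $i$. This product has a program of length
$O(d\log q)$. By~\eqref{E:h}, we have $\pi(u')=\pi(u)$, and the corner block of
$u'$ is
\[
  \sum_i\lambda_i^2c_i+\sum_{i<i'}\lambda_i\lambda_{i'}\,a_ib_{i'} .
\]
Each of the at most four entries of this block is a quadratic form in the
$\lambda_i$, whose coefficients come from one matrix product. So boundedly many
matrix inversions and products give the $\lambda_i$ and the corner blocks for all
$k$ elements at once. The corner blocks determine $(u')^{-1}u\in R$, which needs
$O(\log q)$ further steps. Writing out the programs takes $O(kd\log q)=O(\sT)$
operations.
\end{proof}

\section{Proof of the main theorem}\label{S:proof}

We work in a basis adapted to $V_-\oplus V_0\oplus V_+$. When there is a form, we
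choose this basis so that the Gram matrix of $V_0$ is block diagonal, with blocks
of size at most $2$. The forms can then be evaluated in $O(d)$ operations. Call
$h\in G$ \emph{small} if $\rank(h-I)=O(1)$. We store a small element as $I+YZ$,
where $Y$ has boundedly many columns.

\begin{Lemma}\label{L:small}
A small element can be written as a product of boundedly many elements of
$Q\cup Q^-$ in an expected $O(d)+(\log q)^{O(1)}$ operations.
\end{Lemma}

\begin{proof}
Let $h$ be small. We first find a summand $U$ of bounded dimension such that
$G_U$ contains $h$ and $K$, and is again one of the groups in
Table~\ref{T:groups}. If there is a form, begin with $[V,h]+V_-+V_++V^\perp$,
enlarged if necessary to meet the condition on the dimension. While the radical
of this space is larger than $V^\perp$, adjoin a basis vector that is not
orthogonal to the radical; each such step makes the radical smaller. In the linear
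case, enlarge $[V,h]+V_-+V_+$ and the annihilator of $C_V(h)\cap V_0$ in the same
way, until the pairing between them is non-degenerate. This takes $O(d)$
operations, and the rest of the computation takes place in $U$.

Choose a root system for $G_U$, the relative one in the twisted cases, in which
$R$ and $R^-$ belong to the highest root $\tilde\alpha$ and to its negative. Write
$X_\gamma$ for the subgroup belonging to a root $\gamma$ of any length. Gaussian
elimination, in the form of the Bruhat decomposition~\cite{Carter}, writes $h$ as
a product of boundedly many elements of the groups $X_\gamma$. The monomial factor
is a product of reflection representatives
$n_\alpha\in X_\alpha X_{-\alpha}X_\alpha$, and finding these needs only square
roots and norm equations.

If $\gamma$ is not orthogonal to $\tilde\alpha$, then $X_\gamma$ lies in $Q$ or in
$Q^-$. Suppose that $\gamma\perp\tilde\alpha$. The roots that are not orthogonal to
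$\tilde\alpha$ span the root space, so one of them, say $\alpha$, is not
orthogonal to $\gamma$. The reflection in $\alpha$ then sends $\gamma$ to a root
that is not orthogonal to $\tilde\alpha$. Conjugating by $n_\alpha$ writes each
element of $X_\gamma$ as a product of seven elements of $Q\cup Q^-$.
\end{proof}

The recursion in the next proof is the one used for fast unitary
triangularisation~\cite{Schonhage}.

\begin{Lemma}\label{L:factor}
Any $y\in G$ can be written as a product of $O(d)$ small elements in an expected
$O(d^\omega)+d(\log q)^{O(1)}$ operations.
\end{Lemma}

\begin{proof}
In the linear case, triangular factorisation writes $y$ as a product of a monomial
matrix of determinant $1$ and two matrices that are unitriangular up to reordering
the basis. Each of these is visibly a product of $O(d)$ small elements.

Otherwise our basis gives a decomposition $V=U_1\perp\dots\perp U_m\perp U_{m+1}$.
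Here $U_1,\dots,U_m$ are non-degenerate of dimension at most $2$, and $U_{m+1}$ has
bounded dimension and contains $V_-+V_++V^\perp$. Put $y_1=y$, and suppose that
$y_i$ fixes $U_1,\dots,U_{i-1}$ pointwise. As in Lemma~\ref{L:small}, the space
$U_i+U_iy_i+U_{m+1}$ lies in a summand of $U_i\perp\dots\perp U_{m+1}$ of bounded
dimension. By Witt's lemma, some isometry $h_i$ of this summand agrees with
$y_i^{-1}$ on $U_iy_i$. After following it by an isometry of $U_{m+1}$, we may
assume that $h_i\in G$. Then $y_{i+1}=y_ih_i$ fixes $U_1,\dots,U_i$ pointwise. The
last element $y_{m+1}$ is small, and $y=y_{m+1}h_m^{-1}\cdots h_1^{-1}$.

The element $h_i$ depends only on the rows of $y_i$ that belong to $U_i$. Given
these rows, it costs $O(d)+(\log q)^{O(1)}$ operations. Suppose that we are given
the rows of $y_i$ for $k$ consecutive spaces $U_i,\dots,U_{i+k-1}$. We compute
$h_i,\dots,h_{i+k-1}$, and their product in the form $I+YZ$ where $Y$ has $O(k)$
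columns, as follows. Treat the first half of the spaces recursively. Apply the
resulting product to the remaining rows, and treat the second half. Then multiply
the two products. Apart from the two recursive calls, this costs
$O(dk^{\omega-1})$ operations. Since $\omega>2$, these costs sum to $O(d^\omega)$
over the whole recursion.
\end{proof}

The short programs for standard elements come from the following lemma.

\begin{Lemma}\label{L:shift}
Let $x\in G$ be uniform. With probability $\gg1$, we can find in $O(\sT)$ operations
a standard basis whose shift $\sigma$ satisfies $\rank(x-\sigma)=O(1)$.
\end{Lemma}

\begin{proof}
We may assume that $d$ is large. Choose $v\in V$ at random. By Lemma~\ref{L:bad},
with probability at least $\frac12$ there are only $O(1)$ bad eigenvalues. In the
linear case, the first $d-O(1)$ of the vectors $v,vx,vx^2,\dots$ are then
independent, and we extend them to a basis.

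Suppose that there is a form. Factorise the characteristic polynomial $\chi$ of
$x$. Let $\chi_1$ be the product of the irreducible factors $\phi\ne z\pm1$ such
that neither $\phi$ nor its dual has a bad root. Then $d_1=\deg\chi_1=d-O(1)$, and
$V_1=\ker\chi_1(x)$ is non-degenerate. Let $E=\F[z]/(\chi_1)$ act on $V_1$, with $z$
acting as $x$. Then $V_1$ is a free $E$-module on the single generator
$v_1=v\cdot(\chi/\chi_1)(x)$.

The adjoint of $\alpha\in E$ is $\bar\alpha$, where $\bar z=z^{-1}$ and
$\bar\lambda=\lambda^q$ for $\lambda\in\F$. The algebra $E$ is a product of fields.
The involution exchanges some of them in pairs, and acts non-trivially on each of
the others. So its fixed algebra $E_0$ has $\F_q$-dimension $[\F:\F_q]\,d_1/2$, and
every $\beta\in E_0$ has the form $\alpha\bar\alpha$.

We can find $\alpha$ one component at a time. On an exchanged pair of fields, take
one component of $\alpha$ to be $1$. On an invariant field, choose $\alpha_0\ne0$ at
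random until $\beta/(\alpha_0\bar\alpha_0)$ is a square in the fixed subfield, and
extract a square root. The expected total cost is $O(d\,\sM(d)\log q)$.

Put $u=v_1\alpha$ and $\beta=\alpha\bar\alpha$. Then $(ux^i,u)=(v_1\beta z^i,v_1)$ is
linear in $\beta$. In the orthogonal case, write $u=u'-u'x$ with $u'\in V_1$. Then
\[
  \psi(u)=2\psi(u')-(u',u'x)=(u',u)=\bigl(v_1\beta(1-z)^{-1},v_1\bigr),
\]
which is also linear in $\beta$. Let $l_0=\lceil d_1/2\rceil-1$. We require that $u$
be singular, and that $(ux^i,u)=0$ for $0<i<l_0$. These conditions amount to at most
$[\F:\F_q]\,l_0$ homogeneous $\F_q$-linear equations in $\beta\in E_0$. So there is
a solution $\beta\ne0$. The iterates of $v_1$ let us set up and solve the system in
$O(d^\omega)$ operations, and we then compute $\alpha$ and $u$.

Since $v_1\beta\ne0$ and $V_1$ is non-degenerate, there is a least $l>0$ with
$(ux^l,u)\ne0$, and $l\ge l_0$. Put $\be_i=ux^{i-1}$ for $1\le i\le l$. Their span
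$S$ is totally singular, and so is $S'=Sx^l$. The matrix with entries
$(\be_ix^l,\be_{i'})$ is triangular with non-zero diagonal. Hence the $\be_i$ are
independent, and $S'$ has a basis $\bff_1,\dots,\bff_l$ dual to them. Extend these
$l$ hyperbolic pairs to a standard basis.

The maps $x$ and $\sigma$ agree on $\be_1,\dots,\be_{l-1}$. The vectors $s\in S'$ with
$sx\in S'$ and $s\sigma\in S'$ form a subspace of codimension at most $2$ in $S'$. For
such $s$ and for $i<l$,
\[
  (sx,\be_{i+1})=(s,\be_i)=(s\sigma,\be_{i+1}),
\]
so $s(x-\sigma)\in\langle\bff_1\rangle$. Therefore
$\rank(x-\sigma)\le d-2l+4=O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
A \emph{trial} consists of Proposition~\ref{P:down}, then Proposition~\ref{P:root}
applied to $G_W$, then Proposition~\ref{P:up}, and then Lemma~\ref{L:shift}. It uses
boundedly many random elements. We abandon it if its cost or program length exceeds
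a suitable multiple of the stated bound. It succeeds with probability $\gg1$.

Success can be verified. The programs for $R$, and for $G_W$ when $q=2$, are
programs in two generators whose matrices we have, and which act on a summand of
dimension $(\log d)^{O(1)}$. We check them by evaluation on that summand. The matrices
in Steps~1--3 of Section~\ref{S:up} are computed exactly, and we check that the
$\pi(u_i)$ span $A$. Finally, we check the rank of $x-\sigma$. We repeat until a trial
succeeds, and discard the failed trials. This gives the first assertion.

Let $y\in G$. Lemmas~\ref{L:factor} and~\ref{L:small} write $y$ as a product of $O(d)$
elements of $Q\cup Q^-$. The cost is $O(d^\omega)+d(\log q)^{O(1)}$, which is $O(\sT)$
for a suitable $C$. Proposition~\ref{P:up} then gives a program of the stated length.

If $y$ is standard, then $x^{-k}y$ is small for some $k$ with $|k|\le2$, where $x$ is
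the random element used in Lemma~\ref{L:shift}. By Lemma~\ref{L:small}, we then need
only boundedly many elements of $Q\cup Q^-$, and these add $O(d\log q)$ steps.
\end{proof}

Lemmas~\ref{L:small} and~\ref{L:factor} show that $\langle Q,Q^-\rangle=G$. So,
however the input elements of a trial are distributed in $G$, a successful trial
proves that they generate $G$.

\begin{proof}[Proof of Corollary~\ref{C:free}]
We use product replacement, following Lubotzky and Pak~\cite{LP}. Let $B\ge6$ bound
the number of random elements used in a trial, and put $m=k+B$. The automorphism group
$\Aut(F_m)$ of the free group acts on $G^m$ by Nielsen moves. Let $\mathcal O$ be the
orbit of the tuple that consists of the given generators followed by $B$ identities.
This orbit contains every tuple whose last $B$ entries generate $G$: first use the
given generators to set the last $B$ entries, and then use those entries to set the
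first $k$.

The group $\Aut(F_m)$ has property (T) for $m\ge6$, by~\cite{KKN}. So the lazy random
walk on $\mathcal O$ has a spectral gap that depends only on $m$. After $O(\log|G|)$
steps, each tuple in $\mathcal O$ has probability at least $\frac12|G|^{-m}$. Hence
each generating $B$-tuple occurs in the last $B$ positions with probability at least
$\frac12|G|^{-B}$. A trial run on these entries therefore succeeds with at least half
its usual probability. The walk adds $O(d^2\log q)$ steps to the program, and each
step costs $O(d^\omega)$ operations.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:name}]
Put $H=\langle X\rangle$. All commutators in $H$ lie in $G$. We run
$O(\log\delta^{-1})$ trials, using commutators of independent random pairs from $H$ as
the input elements. We answer yes if a trial succeeds, and this answer is always
correct.

Suppose that $H\ge G$. If $|G|$ is bounded, we can instead enumerate the subgroup
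generated by the random elements. So assume that $|G|$ is large. We argue as
in~\cite{GS}. By Frobenius' formula, a random commutator equals $g$ with probability
$|H|^{-1}\sum_\chi\chi(g)/\chi(1)$, where $\chi$ runs over the irreducible characters
of $H$. The linear characters contribute the uniform distribution on $G$. Every other
$\chi$ lies over a non-trivial irreducible character $\vartheta$ of $G$, and at most
$|H:G|$ characters lie over each $\vartheta$. By orthogonality and the Cauchy--Schwarz
inequality, the $\ell^1$-distance from the uniform distribution on $G$ is therefore at
most $\bigl(\sum_{\vartheta\ne1}\vartheta(1)^{-2}\bigr)^{1/2}$. This tends to $0$ as
$|G|\to\infty$, by~\cite[Theorem~1.1]{LS}. So each trial succeeds with probability
$\gg1$.
\end{proof}

\section{Future Work}\label{S:future}

In Corollary~\ref{C:free}, almost all of the time is spent producing a bounded number
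of random elements. It would be interesting to know whether the factor $d^2\log q$ that
this costs can be reduced. A trial needs much less than uniformity, but
Lemma~\ref{L:good} concerns the whole characteristic polynomial, and we do not know how
to derive it from a weaker notion of mixing. We also do not know a deterministic
polynomial-time algorithm, even for $\SL_d(2)$.

For practical use one would want explicit constants, and a comparison of the ascent in
Section~\ref{S:up} with the one implemented in~\cite{HNPR}. Finally, the group
operations in that ascent make sense in any representation of $G$. Only the
computation of coordinates in $Q/R$ uses the natural module, so the method may also
speed up black box recognition.

\end{document}
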